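\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll,enumitem}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}~}
\newcommand{\plug}{\mathbin{::}}
\newcommand{\meas}[1]{\llbracket #1\rrbracket}
\newcommand{\sca}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\void}{\mathfrak{o}}
\newcommand{\mass}[1]{\mathbf{1}_{#1}}
\newcommand{\bio}{^{\perp\perp}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\LLpol}{\mathrm{LL}_{\mathrm{pol}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notations}

\title{Interaction Graphs: A Direct Proof for Full Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

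\begin{document}
\maketitle

\begin{abstract}
Seiller's interaction graphs with continuous dialects give quantitative models of second-order linear logic on supports of finite measure. The known argument extends a soundness theorem for elementary linear logic, which itself rests on two earlier papers. We give a short, self-contained proof. Promotion follows from one observation: perennisation commutes with execution against a graphing that does not use its dialect. Contraction and quantification follow from one multiplexer and the intermediate value theorem. The published statement fails in two situations, for which we give counterexamples. We prove it outside these situations, and show that a restriction on the exponential yields a model of the whole unpolarised calculus.
\end{abstract}

\section{Introduction}

This paper concerns the soundness of a dynamic semantics of linear logic \cite{ll}. We derive it from the definitions, without using any earlier theorem about that semantics.

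\myparagraph{Interaction Graphs}
In geometry of interaction \cite{goi1,goi5}, a proof is an operator and a cut is computed by iteration. Seiller replaces operators by \emph{graphings}, which are weighted graphs drawn on a measure space. A cut is computed by following paths. A formula is a set of graphings closed under bi-orthogonality, where orthogonality is decided by measuring cycles. The main result of \cite{goif} (Theorem~5 there, obtained from Theorems~2--4) says that this gives a model of full second-order linear logic once graphings have a continuum of private states. Precisely, each proof of a polarised calculus $\LLpol$ denotes a winning project in the conduct of its conclusion.

\myparagraph{The Known Proof}
The argument of \cite{goif} has three layers. The first is the multiplicative-additive model and its theory of measurements \cite{goiadd,goig}. The second is soundness for elementary linear logic, with its analysis of perennial, positive and negative conducts \cite{goie}. The third is a sketch implementing functorial promotion, digging and dereliction by four maps, \emph{twist}, \emph{merge}, \emph{push} and \emph{raise}. Later work reuses or abstracts this construction \cite{markov,lps}. We know of no other proof.

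\myparagraph{Contributions}
Our proof rests on three simplifications.
\begin{itemize}[noitemsep]
\item Cycles are counted point by point. The foundations then take one lemma (Lemma~\ref{trefoil}).
\item We prove Girard's promotion rule instead of functorial promotion. Only one of the interacting graphings then uses its dialect, so nothing has to be twisted or merged. Digging just splits an unused coordinate (Section~\ref{promotionsec}).
\item One multiplexer gives both contraction and the change of support needed by quantifiers. It loses measure, and the intermediate value theorem absorbs the loss (Section~\ref{contractionsec}). This takes the place of polarities, which we need only for the comparison with $\LLpol$.
\end{itemize}

\myparagraph{Two Corrections}
We do not prove the printed statement verbatim, because it is false in two situations (Section~\ref{limits}).

First, dilations of the real line are incompatible with cycles of finite non-zero value: linear negation already breaks down. We allow dilations only when there are no such values. Our interpretation of proofs never uses them, so every monoid of weights and every way of valuing cycles is covered.

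Second, \cite{goif} takes for granted that the execution inside a promotion creates no cycle. This can fail when the promoted formula denotes the \emph{full} conduct, the set of all projects. Our main result, Theorem~\ref{main}, therefore has two parts with a common proof. With Seiller's own connectives, $\LLpol$ is sound as long as the full conduct is not promoted, weakened or placed under $\with$. With a \emph{guarded} exponential, and additives defined by second-order formulas, \emph{every} proof of unpolarised second-order linear logic is sound. We do not treat the complements of \cite{goif} on cut-elimination and on the exponential isomorphism.

\myparagraph{Borrowed Ideas}
The space, microcosm, perennisation and dereliction map are those of \cite{goif}. Proving the trefoil property by counting three-coloured cycles is due to Seiller \cite{goiadd}; we combine this with the usual mass transport argument. Digging as a rebracketing goes back to \cite{goi1}, and our guards imitate the nilpotency orthogonality of that paper. Contraction through the dialect, at the price of a factor $\frac12$, comes from \cite{goi5,goie}. Reasoning on generators of bi-orthogonally closed sets is standard \cite{hs}, and the second-order definition of the additives is folklore.

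\myparagraph{Outline of the paper}
Sections~\ref{ig} to~\ref{exp} set up the model. Section~\ref{full} establishes the exponential principles and Section~\ref{proofs} proves soundness. Section~\ref{limits} contains the counterexamples.

\section{Interaction Graphs}\label{ig}

Fix a standard $\sigma$-finite measure space $\X$, a monoid $\Omega$ of weights, and a map $m:\Omega\to[0,\infty]$. As in \cite{goie}, we require $m(\omega\omega')=m(\omega'\omega)$, so that the value of a cycle does not depend on its starting point. Let $I=[0,1]$ and let $\rho:I^2\to I$ be a measure-preserving Borel bijection. We write $\pair{u,v}=\rho(u,v)$ and $\pair{u,v,w}=\pair{u,\pair{v,w}}$, and we identify each $I^k$ with $I$ in this way.

\subsection{Graphings, Paths and Cycles}

\begin{definition}[Graphing]
A \emph{graphing} of Borel support $V\subseteq\X$ is a countable family of edges. An edge $e$ has a weight in $\Omega$, a Borel source in $V\times I$, and a \emph{realiser} $\phi_e$: a non-singular Borel automorphism of $\X\times I$ mapping the source into $V\times I$. The factor $I$ is the \emph{dialect}.
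\end{definition}

Each point $z$ in the source of $e$ gives an \emph{arrow} $z\to\phi_e(z)$ labelled by $e$. A coordinate is \emph{idle} if the arrows neither depend on it nor change it. We assume throughout that
\begin{equation}\tag{H}\label{H}
\text{all realisers preserve the measure, or $m$ takes only the values $0$ and $\infty$.}
\end{equation}

Let graphings $F_1,\dots,F_k$ act on $\X\times I^k$, with $F_i$ using only the $i$-th dialect. A \emph{path} is a non-empty sequence of composable arrows in which consecutive arrows come from different graphings. Its weight $\omega$ is the product of their weights. A \emph{cycle} is a closed path whose last and first arrows also come from different graphings, and which is not a proper power. Cycles thus have a starting point.

\begin{definition}[Execution and measurement]
Let $F,G$ have supports $V,W$. Their \emph{execution} $F\plug G$ has support $V\triangle W$ and dialect $I^2$. Its arrows are the paths with both ends over $V\triangle W$, and paths following the same word of edges form one edge. The \emph{measurement} is
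\[
\meas{F_1,\dots,F_k}=\int_{\X\times I^k}\ \sum_{\gamma\text{ cycle starting at }z}\frac{m(\omega(\gamma))}{|\gamma|}\,dz .
\]
\end{definition}

A cycle runs $p$ times through a primitive word $\pi$ of edges, where $p$ is the period of its starting point under the realiser of $\pi$. For measure-preserving realisers, grouping the $|\pi|$ rotations of $\pi$ turns $\meas{F,G}$ into $\sum_\pi\int m(\omega(\pi)^p)/p$. This is Seiller's measurement \cite[Definition~9]{goinda}.

\begin{lemma}\label{trefoil}
Suppose that no point lies in the supports of all of $F,G,H$. Then $(F\plug G)\plug H$ and $F\plug(G\plug H)$ have the same arrows, up to the bracketing of dialects, and
\[
\meas{F,G}+\meas{F\plug G,H}=\meas{F,G,H}.
\]
\end{lemma}

\begin{proof}
An end of an arrow of $H$ never lies over the supports of both $F$ and $G$. Take a path of $F,G,H$ whose ends each lie over exactly one support. Its maximal stretches without $H$ are then arrows of $F\plug G$. Contracting them identifies such paths with the arrows of $(F\plug G)\plug H$. This description is symmetric in $F,G,H$, which gives the first claim.

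The cycles of $F,G,H$ that avoid $H$ contribute $\meas{F,G}$. For the others, we claim that the factor $1/|\gamma|$ may be replaced by
\[
\psi(\gamma)=\begin{cases}1/(\text{number of $H$-arrows of }\gamma)&\text{if $\gamma$ starts with an $H$-arrow,}\\ 0&\text{otherwise.}\end{cases}
\]
Indeed, those of length $n$ form a measure space: the disjoint union, over words of edges, of the Borel sets of their starting points. Moving the starting point one step forward is a bijection $T$ of this space, with orbits of size $n$. The two integrands have the same sum over each orbit. If $T$ preserves the measure, averaging over $T^0,\dots,T^{n-1}$ shows that their integrals agree. In the other case of \eqref{H}, both integrals are $0$ or $\infty$, and they vanish together because $T$ is non-singular.

The same replacement is valid in $\meas{F\plug G,H}$. Finally, contracting stretches is a bijection between the cycles starting with an $H$-arrow on the two sides. It preserves starting points, weights and $\psi$.
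\end{proof}

\subsection{Projects}

\begin{definition}[Project]
A \emph{project} is a pair $a=(w_a,\sum_i\alpha_iA_i)$. The \emph{wager} $w_a$ lies in $\mathbb R\cup\{\infty\}$. The sum is a non-empty finite formal sum of graphings of equal support, the \emph{slices}, with real coefficients. The \emph{mass} is $\mass a=\sum_i\alpha_i$. For $b=(w_b,\sum_j\beta_jB_j)$ we put
\[
\sca{a,b}=w_a\mass b+w_b\mass a+\sum_{i,j}\alpha_i\beta_j\meas{A_i,B_j},
\qquad
a\plug b=\Bigl(\sca{a,b},\sum_{i,j}\alpha_i\beta_j\,A_i\plug B_j\Bigr).
\]
Any sum or product involving $\infty$ is $\infty$. For disjoint supports, $a\plug b$ is written $a\otimes b$.
\end{definition}

Sums and multiples of projects are taken componentwise. A project, or a set of projects, is \emph{wager-free} if its wagers are $0$. A project is \emph{balanced} if it has the form $(0,1\cdot A)$. We write $\void$ for the balanced project with no edge, on any support. Note that $\sca{a,\void}=w_a$.

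Write $a\cong b$ when $a,b$ have the same support and $\sca{a,c}=\sca{b,c}$ for every $c$ of that support. Renaming a dialect by a measure-preserving bijection gives an equivalent project. By Lemma~\ref{trefoil}, if no point lies in all three supports,
\begin{equation}\label{adj}
\sca{a\plug b,c}=\sca{a,b\plug c}\qquad\text{and}\qquad(a\plug b)\plug c\cong a\plug(b\plug c).
\end{equation}
In particular execution respects $\cong$.

\begin{lemma}\label{fubini}
Let $E_1,\dots,E_k$ partition $I$ into Borel sets of positive measures $t_1,\dots,t_k$. Consider the graphing of dialect $(d,e)$ which keeps $e$ fixed and acts as $A_i$, with dialect $d$, when $e\in E_i$. Up to $\cong$, it can be replaced in any project by $\sum_it_iA_i$. In particular, idle coordinates of a dialect can be dropped.
\end{lemma}

\begin{proof}
The coordinate $e$ is constant along every cycle. Integrate over it last.
\end{proof}

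\section{The model}\label{model}

From now on $\X=\mathbb R\times I^{\mathbb N}$. A \emph{cell} is a set $[i,i+1)\times I^{\mathbb N}$.

\begin{notation}
A point of $\X\times I$ is written $(x;s;d)$, where $s$ is a sequence of \emph{registers} and $d$ is the dialect. We write $(x;u,v,s;d)$ to display the first two registers. Different occurrences of a support are made disjoint by translating $x$. These translations are left out of all formulas.
\end{notation}

\begin{definition}[The microcosm]
Realisers are taken in the group generated by the affine bijections of $x$, the finite permutations of registers, and the maps
\[
(x;u,v,s;d)\mapsto(x;\pair{u,v},s;d),\qquad (x;u,s;d)\mapsto(x;d,s;u).
\]
This is $\mathfrak{ll}_\rho$ of \cite{goif}. If $m$ takes a value outside $\{0,\infty\}$, we allow only the slopes $\pm1$, so that \eqref{H} holds.
\end{definition}

These generators permute, pair and unpair any finitely many registers, the dialect included. The group therefore contains every \emph{rearrangement}: a map given by two patterns, built with $\pair{\cdot,\cdot}$, that use the same variables once each and have the same tail $s$. A rearrangement remains one when idle coordinates are inserted, or when the dialect is moved into a register. So execution, and the perennisation defined below, stay inside the microcosm.

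\begin{definition}[Winning projects and links]
A balanced project is \emph{winning} if its edges have disjoint sources and each edge has a reverse edge, realised by the inverse map.

Let $V,W$ be disjoint. Let $\theta$ be an injection from a Borel subset of $V\times I$ into $W\times I$ which is piecewise a translated rearrangement. The \emph{link} along $\theta$ is the winning project whose edges are the pieces of $\theta$ and $\theta^{-1}$, with weight $1$.
\end{definition}

If $f,g$ are winning and $\sca{f,g}=0$, then $f\plug g$ is winning, since paths are deterministic and reversible.

Every arrow of a link $\ell$ crosses between $V$ and $W$, so $\ell$ forms no cycle with a project whose support avoids $W$. Plugging $\ell$ onto such a project preserves wager, mass and the property of being winning. If $a$ has support $V$, then $\ell\plug a$ is obtained by replacing each arrow $z\to z'$ of $a$ by $\theta z\to\theta z'$, whenever both ends are in the domain of $\theta$. Composites and tensor products of links are links.

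\begin{definition}[Conducts, guards and types]
We use two orthogonalities between projects of equal support.
\begin{itemize}[noitemsep]
\item A \emph{conduct} is a set $A=A\bio$ for the relation $\sca{a,b}\notin\{0,\infty\}$.
\item A \emph{guard} is a set $A=A\bio$ for the relation $\sca{a,b}=0$, such that $\void\in A$ and $\void\in A^\perp$. Thus $A$ and $A^\perp$ are wager-free.
\end{itemize}
A \emph{type} is a conduct together with a guard of the same support.
\end{definition}

Conducts are those of \cite{goif}. Guards serve to certify that an execution leaves no wager. \emph{A definition or statement about types applies to both components, each with its own orthogonality.} Both components are closed under $\cong$. We put
\[
A\otimes B=\{a\otimes b\}\bio,\qquad
A\oplus B=(\{a\otimes\void\}\cup\{\void\otimes b\})\bio,\qquad
\exists_iA_i=\Bigl(\bigcup_iA_i\Bigr)\bio,
\]
where $a\in A$, $b\in B$, and the family $(A_i)$ is non-empty. On the empty support, $\mathbf 1=\{\void\}\bio$, and $\mathbf 0$ has the empty conduct and the guard $\{\void\}\bio$. In each case the guard is generated by a wager-free set containing $\void$, so it is indeed a guard. The dual connectives are $\parr,\with,\forall,\bot,\top$, and $A\multimap B=A^\perp\parr B$.

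\begin{lemma}[Generators]\label{gen}
Let $A_i=E_i\bio$. A project $f$ belongs to $A_1\otimes\dots\otimes A_n\multimap B$ if and only if $f\plug(e_1\otimes\dots\otimes e_n)\in B$ for all $e_i\in E_i$.
\end{lemma}

\begin{proof}
By \eqref{adj}, the condition $f\perp a\otimes c$ says that $a\in\{f\plug c\}^\perp$, which is a closed set. So it suffices to check it for $a$ in a generating set. Applying this to each factor in turn shows that a tensor product is generated by the tensors of generators. Apply this to $A_1\otimes\dots\otimes A_n\otimes B^\perp$ and use \eqref{adj} again.
\end{proof}

We use this lemma without further mention. A \emph{link from $A$ to $B$} is a link between their supports that belongs to $A\multimap B$. It is also a link from $B^\perp$ to $A^\perp$. If $A\subseteq B$, the link along a translation is one. We write $A\simeq B$ when there are links in both directions.

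\section{The Exponentials}\label{exp}

\begin{definition}[Perennisation]
Let $a$ be balanced. The balanced project $\oc a$ acts on $(x;d,y,s;e)$ as $a$ acts on $(x;s;d)$, with $y$ and $e$ idle. If $a$ has support $V$, then $\oc a$ has support $\{(x;d,y,s):(x;s)\in V\}$.
\end{definition}

When $p$ has an idle dialect, $\oc p$ is just $p$ with two idle registers put in front. In particular $\oc(p\otimes q)\cong\oc p\otimes\oc q$ for such $p$ and $q$.

\begin{lemma}\label{commute}
Let $f,p$ be balanced, and let the dialect of $p$ be idle. Then $\sca{\oc f,\oc p}=\sca{f,p}$. If this number is $0$, then $\oc f\plug\oc p\cong\oc b$, where $b\cong f\plug p$ is the execution with the dialect of $p$ dropped.
\end{lemma}

\begin{proof}
Leave out the idle coordinates. In both interactions, the first graphing acts as $f$ on $(x,s,d)$ and the second acts as $p$ on $(x,s)$. So the paths and cycles are the same. The only difference is whether $d$ is the dialect or the first register.
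\end{proof}

\begin{definition}[Exponentials]
For a type $A$, put $\oc A=\{\oc a: a\in A\text{ storable}\}\bio$ and $\wn A=(\oc A^\perp)^\perp$. There are two versions.
\begin{itemize}[noitemsep]
\item For the \emph{plain} exponential, \emph{storable} means balanced. On conducts, this is the definition of \cite{goif}.
\item For the \emph{guarded} exponential, \emph{storable} means balanced and in the guard of $A$.
\end{itemize}
\end{definition}

The two versions have the same guard, which contains $\void=\oc\void$ and is wager-free. Unless stated otherwise, what follows holds for both.

\section{A Model of Full Linear Logic}\label{full}

All the links constructed in this section depend only on the supports of the types involved.

\subsection{Dereliction, Digging and Promotion}\label{promotionsec}

\begin{theorem}[Dereliction and digging]\label{derdig}
For every type $A$ there are links $\mathfrak{der}$ from $\oc A$ to $A$ and $\mathfrak{dig}$ from $\oc A$ to $\oc\oc A$.
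\end{theorem}

\begin{proof}
Take the links along
\begin{align*}
(x;d,y,s;e)&\mapsto(x;s;\pair{d,y,e}),\\
(x;d,\pair{u,v,y},s;e)&\mapsto(x;u,v,d,y,s;e).
\end{align*}
The first puts $d$ back into the dialect, next to idle coordinates, so $\mathfrak{der}\plug\oc a\cong a$. The second splits two idle registers off the idle one and puts them in front, so $\mathfrak{dig}\plug\oc a\cong\oc\oc a$. Finally, $\oc a$ is storable in $\oc A$ whenever $a$ is storable in $A$.
\end{proof}

\begin{theorem}[Promotion]\label{prom}
Let $f\in\oc A_1\otimes\dots\otimes\oc A_n\multimap B$ be winning. For the plain exponential, assume that $B$ is wager-free or that $f$ is a link from the hypotheses to $B$. Then
\[
g=\oc f\plug(\mathfrak{dig}\otimes\dots\otimes\mathfrak{dig})
\]
is a winning project in $\oc A_1\otimes\dots\otimes\oc A_n\multimap\oc B$. It is a link if $f$ is.
\end{theorem}

\begin{proof}
Perennisation preserves winning projects and links, and so does plugging a link. Let $p=\oc a_1\otimes\dots\otimes\oc a_n$ with each $a_i$ storable, and let $b\cong f\plug p$ be as in Lemma~\ref{commute}. Then $b\in B$, and $b$ has one slice, of coefficient $1$.

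Moreover $b$ is storable. In the plain case, the assumption makes its wager $0$. In the guarded case, each $\oc a_i$ lies in the guard of $\oc A_i$, so $b$ lies in the guard of $B$, which is wager-free. Hence
\[
g\plug p\cong\oc f\plug(\oc\oc a_1\otimes\dots\otimes\oc\oc a_n)\cong\oc f\plug\oc p\cong\oc b\in\oc B.\qedhere
\]
\end{proof}

Functorial promotion is a special case. The identity link of $A\multimap B$ belongs to $A\otimes(A\multimap B)\multimap B$. Plug two derelictions onto it and apply Theorem~\ref{prom}. This gives a winning project in $\oc A\otimes\oc(A\multimap B)\multimap\oc B$, where $B$ must be wager-free in the plain case.

\begin{lemma}[Replacement]\label{replace}
Negation, $\otimes$, $\oplus$ and $\oc$ preserve $\simeq$. So does $\exists$, provided the given links do not depend on the index. The resulting links depend only on the given ones.
\end{lemma}

\begin{proof}
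For negation and $\exists$, keep the same links. For $\otimes$ and $\oplus$, take their tensor product, noting that a link sends $\void$ to $\void$. For $\oc$, precompose with $\mathfrak{der}$ and apply Theorem~\ref{prom}.
\end{proof}

\subsection{Contraction and Change of Support}\label{contractionsec}

From now on, supports are finite unions of cells. For $0<t\le1$, the \emph{dilution} of $a=(w,\sum\alpha_iA_i)$ is
\[
\delta_ta=\Bigl(w,\sum t\alpha_iA_i\Bigr)+(1-t)\mass a\,\void .
\]
It keeps wager and mass, and multiplies the contribution of cycles by $t$. Hence $\sca{\delta_ta,b}=\sca{a,\delta_tb}$, and $\ell\plug\delta_ta\cong\delta_t(\ell\plug a)$ for a link $\ell$ leaving the support of $a$.

Call a type \emph{stable} if it is closed under dilutions. The first identity shows that stability passes to orthogonals and can be checked on generators. So $\mathbf 1$ and $\mathbf 0$ are stable, and $\oplus$ and $\exists$ preserve stability.

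Dilution is the price of fitting $n$ copies of a support $V$ into one. Let $E\subseteq I^n$ be the set of tuples whose first entry is strictly the largest, and let $\sigma$ be the cyclic shift. The sets $\sigma^iE$, for $0\le i<n$, are disjoint and of measure $1/n$. The \emph{multiplexer} $\mathfrak{mux}_n$ is the link from the $n$ copies to $V$ which acts on the $i$-th copy by
\[
(x;s;\pair{e,d})\mapsto(x;\sigma^ie,s;d)\qquad(e\in E).
\]
Thus $\mathfrak{mux}_n\plug a$ behaves as $a$, with the number of the copy recorded by the position of the largest of $n$ new registers. Sending it back gives $a$ with extra dialect coordinates, active only when $e\in E$. By Lemma~\ref{fubini},
\begin{equation}\label{mux}
\mathfrak{mux}_n\plug(\mathfrak{mux}_n\plug a)\cong\delta_{1/n}a .
\end{equation}
If $p$ is balanced with idle dialect, then $\mathfrak{mux}_2\plug(p\otimes p)$ is, up to a null set, $p$ with two idle registers in front. This is $\oc p$, so
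\begin{equation}\label{dup}
\mathfrak{mux}_2\plug\oc p\cong\delta_{1/2}(p\otimes p).
\end{equation}

It remains to show that dilution is harmless.

\begin{lemma}[Fading]\label{fade}
Let $p$ have support $V$, and let $r:V\times I\to I$ be Borel with null level sets. Obtain $p_\varepsilon$ from $p$ by deleting the arrows whose source satisfies $r>\varepsilon$. Then every $\delta_tp$ belongs to $\{p_\varepsilon:0<\varepsilon\le1\}\bio$, for either orthogonality.
\end{lemma}

\begin{proof}
Let $c$ be orthogonal to these $p_\varepsilon$, and put $h(\varepsilon)=\sca{p_\varepsilon,c}$ for $0\le\varepsilon\le1$. Since $h(1)$ is finite, so is every integral occurring in it. For fixed $\varepsilon$, the cycles in which an arrow of $p$ starts at level $r=\varepsilon$ form a null set. By dominated convergence, $h$ is continuous and $h(0)=w_p\mass c+w_c\mass p$. Therefore
\[
\sca{\delta_tp,c}=(1-t)h(0)+t\,h(1).
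\]
By the intermediate value theorem, this equals $h(\varepsilon)$ for some $\varepsilon>0$ (take $\varepsilon=1$ if $h(0)=h(1)$). So $\delta_tp\perp c$.
\end{proof}

Write $a|_\varepsilon$ for $a$ with an extra dialect coordinate $r$ that is never changed, keeping only the arrows with $r\le\varepsilon$. By Lemma~\ref{fubini}, $a|_\varepsilon\cong\delta_\varepsilon a$.

\begin{lemma}\label{stable}
Let $S,T$ be stable types.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $S\otimes T$ is stable.
\item $\oc S\simeq S'$ for a stable type $S'\subseteq\oc S$.
\item There is a link from $\oc S$ to $\oc S\otimes\oc S$.
\item $S\simeq S''$ for a stable type $S''$ whose support is one cell.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a\in S$ and $b\in T$. Fade $p=a|_1\otimes b|_1\cong a\otimes b$, taking for $r$ the extra coordinate of $a$ over the support of $a$, and that of $b$ over the support of $b$. Then $p_\varepsilon=a|_\varepsilon\otimes b|_\varepsilon\in S\otimes T$. So $\delta_t(a\otimes b)\in S\otimes T$.

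(ii) Let $S'$ be generated by the projects $\oc(a|_\varepsilon)$, for $a\in S$ storable and $0<\varepsilon\le1$. As $S$ is stable, $a|_\varepsilon$ is storable, so $S'\subseteq\oc S$. Fading a generator along $r$ yields generators, so $S'$ is stable. The link along
\[
(x;d,\pair{r,y},s;e)\mapsto(x;\pair{d,r},y,s;e)
\]
sends $\oc a$ to $\oc(a|_1)$, so it is a link from $\oc S$ to $S'$.

(iii) This last link sends $\oc a$ to $p=\oc(a|_1)\in S'$, and $\mathfrak{dig}$ sends $p$ to $\oc p$. By \eqref{dup}, $\mathfrak{mux}_2$ sends $\oc p$ to $\delta_{1/2}(p\otimes p)$. By (i), this belongs to $S'\otimes S'\subseteq\oc S\otimes\oc S$.

(iv) If $S$ has $n\ge1$ cells, let $S''=\{\mathfrak{mux}_n\plug a:a\in S\}\bio$. It is stable because links commute with dilution. By \eqref{mux}, $\mathfrak{mux}_n$ is a link in both directions. For $n=0$, use the link with no edge instead.
\end{proof}

\section{Interpretation of proofs}\label{proofs}

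We use the one-sided sequent calculus of second-order linear logic \cite{ll}. A sequent is interpreted by the $\parr$ of its formulas. Each occurrence of a variable receives one cell, so all supports have finite measure.

A \emph{behaviour} is a conduct $A$ such that $A$ and $A^\perp$ are closed under adding multiples of $\void$ \cite{goiadd}. Since
\begin{equation}\label{inflate}
\sca{a+\lambda\void,b}=\sca{a,b}+\lambda w_b,
\end{equation}
the behaviours are the empty conduct, the full conduct, and the \emph{proper} behaviours: the conducts $A$ such that $A$ and $A^\perp$ are both wager-free. Behaviours and guards are stable, because $\sca{\delta_ta,b}=t\sca{a,b}$ when $a,b$ are wager-free.

\begin{definition}[The two interpretations]
In the \emph{plain} interpretation, variables and quantifiers range over the one-cell types whose conduct is a behaviour. The exponential is plain and the other connectives are those of Section~\ref{model}. The conducts obtained do not depend on the guards: they are Seiller's.

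In the \emph{guarded} interpretation, variables and quantifiers range over all stable one-cell types and the exponential is guarded. The additives are abbreviations, with $\oplus$ and $\mathbf 0$ defined by duality:
\[
F\with G:=\exists Z\;Z\otimes\oc(Z\multimap F)\otimes\oc(Z\multimap G),\qquad\top:=\exists Z\;Z .
\]
\end{definition}

The additive rules are derivable for these abbreviations. To introduce $\with$ or $\top$ in a context $\Gamma$, take $Z=\bigotimes\Gamma^\perp$. Then $\vdash\Gamma,Z$ is provable, and the premises of $\with$ give $\vdash\oc(Z\multimap F)$ and $\vdash\oc(Z\multimap G)$. The rules for $\oplus$ are cuts with the projections of $\with$, each proved by one dereliction and one weakening.

\begin{lemma}\label{normal}
In either interpretation, the type of a formula $F$ satisfies $F\simeq S_F$ for some stable one-cell type $S_F$. The links do not depend on the valuation.
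\end{lemma}

\begin{proof}
First ignore the size of the support and argue by induction on $F$. Variables and units are stable. By Lemma~\ref{replace}, the immediate subformulas may be replaced by stable types. Negation, $\oplus$ and $\exists$ preserve stability, while $\otimes$ and $\oc$ are handled by Lemma~\ref{stable}(i) and (ii). Finish with Lemma~\ref{stable}(iv).
\end{proof}

Going to $S_F$ and back gives a link $j_F$ from $F$ to $F$ such that
\begin{equation}\label{round}
\delta_t(j_F\plug a)\in F\qquad\text{for all }a\in F\text{ and }0<t\le1 .
\end{equation}

The formulas of $\LLpol$ are neutral ($B$), negative ($N$) or positive ($N^\perp$):
\begin{align*}
B&::=X\mid\mathbf 0\mid B^\perp\mid B\otimes B\mid B\otimes N\mid B\oplus B\mid\exists X\,B,\\
N&::=\mathbf 1\mid\oc B\mid\oc N\mid N\otimes N\mid N\multimap N\mid N\oplus N\mid N\with N\mid\exists X\,N\mid\forall X\,N .
\end{align*}
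Call a proof \emph{polarised} if it uses these formulas, has neutral witnesses in its $\exists$ rules, and does not apply the $\with$ rule to positive formulas. It may in addition weaken any negative hypothesis $N$, passing from $\vdash\Gamma$ to $\vdash\Gamma,N^\perp$.

A proof of $\LLpol$ becomes a polarised proof when $\Delta\Vdash\Gamma;\Theta$ is read as $\vdash\Delta^\perp,\Gamma,\Theta$. Functorial promotion becomes derelictions followed by a promotion. Digging becomes a cut with the promotion of the axiom on $\oc N$, a formula that never denotes the full conduct.

\begin{theorem}[Soundness]\label{main}
Let $\Omega$ and $m$ be arbitrary.
\begin{enumerate}[noitemsep]
\item In the guarded interpretation, every proof $\pi$ of second-order linear logic yields a winning project which belongs to the conduct of its conclusion under every valuation.
\item In the plain interpretation, the same holds for every polarised proof $\pi$, under every valuation with the following property. Whatever the values of the eigenvariables, no formula that $\pi$ promotes, joins by a $\with$ rule, or weakens as a hypothesis denotes the full conduct.
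\end{enumerate}
In both cases the project depends only on $\pi$.
\end{theorem}

\begin{proof}
We show by induction on $\pi$ that the project is winning and lies in both components of the type of the conclusion. Let $f,g$ be the projects of the premises. Let $c,c'$ range over the tests of their contexts, that is, tensors of elements of the dual types.

For part 2 we use three facts, which follow from the proviso and Lemma~\ref{polar} below. Formulas that are promoted or joined by $\with$ are wager-free. The conduct of a weakened hypothesis contains only wager-free projects of non-zero mass. Witnesses denote behaviours. Part 1 does not use these facts.

\emph{Axiom and multiplicatives.} An axiom is the link along a translation, and the rule for $\mathbf 1$ is $\void$. The rules for $\parr$ and $\bot$ keep $f$. The rule for $\otimes$ gives $f\otimes g$, since $(f\otimes g)\plug(c\otimes c')\cong(f\plug c)\otimes(g\plug c')$.

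\emph{Cut.} Take $f\plug g$. We have $\sca{f\plug g,c\otimes c'}=\sca{f\plug c,g\plug c'}$, and the two projects on the right lie in dual types. In the guard we may take $c=c'=\void$, which shows that $f\plug g$ is wager-free. It is therefore winning.

\emph{Dereliction and promotion.} Use Theorems~\ref{derdig} and~\ref{prom}.

\emph{Weakening.} Take $f\otimes\void$. For a wager-free $q$ we have $\sca{f\otimes\void,c\otimes q}=\mass q\sca{f,c}$. In the guard this is $0$. In the conduct it is finite and non-zero as soon as $\mass q\neq0$. This covers the generators $q=\oc a$, and the weakened hypotheses of part 2.

\emph{Contraction.} Plug onto $f$ the composite link
\[
\oc F\to\oc S_F\to\oc S_F\otimes\oc S_F\to\oc F\otimes\oc F
\]
given by Lemmas~\ref{normal}, \ref{replace} and~\ref{stable}(iii).

\emph{Quantifiers.} The $\forall$ rule keeps $f$, which does not depend on the value of the eigenvariable. Consider an $\exists$ rule with witness $G$. Applying Lemma~\ref{replace} along the structure of $F$ to $G\simeq S_G$ gives a link from $F[G/X]$ to $F[S_G/X]$, independent of the valuation. Plug it onto $f$.

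It remains to see that $S_G$ is in the range of the quantifier, for then $F[S_G/X]\subseteq\exists X\,F$. In part 1 this is Lemma~\ref{normal}. In part 2, note that $\simeq$ preserves emptiness and wager-freeness, both of a conduct and of its orthogonal. So the conduct of $S_G$ is a behaviour, as that of $G$ is.

\emph{Additives (part 2 only).} The rules for $\oplus$ give $f\otimes\void$. The rule for $\top$ gives $\void$: the conduct has no test, and all tests of the guard are wager-free.

For $F\with G$, first plug $j_F$ onto $f$ and $j_G$ onto $g$. Let $h$ act as $f$ or as $g$, according to the half of $I$ in which an extra dialect coordinate lies. Then $h$ is winning. The projects $a=f\plug c$ and $b=g\plug c$ are wager-free and have equal mass. By Lemma~\ref{fubini}, $h\plug c\cong\frac12(a\otimes\void)+\frac12(\void\otimes b)$. Hence, for $a'\in F^\perp$,
\[
\sca{h\plug c,a'\otimes\void}=\sca{\delta_{1/2}a,a'},
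\]
and $\delta_{1/2}a\in F$ by \eqref{round}. The tests $\void\otimes b'$ with $b'\in G^\perp$ are symmetric.
\end{proof}

The guarded model does not collapse. The conduct of $\forall X\,X$ is empty. So is that of $\bot\multimap\mathbf 1$, since $\bot$ contains a project of mass $0$ and $\mathbf 1$ does not. Thus neither mix nor unrestricted weakening is valid.

\paragraph{What about polarities?}
We now supply the facts used for part 2. Call a conduct \emph{erasable} if its elements are wager-free and of non-zero mass. The set of all such projects is the orthogonal of the edgeless projects with finite non-zero wager. So any set of such projects generates an erasable conduct.

\begin{lemma}\label{polar}
In the plain interpretation, a neutral formula denotes a behaviour, and a negative formula denotes a conduct that is erasable or full.
\end{lemma}

\begin{proof}
We begin with two observations.

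(a) If $E$ and $E^\perp$ are wager-free, then $E\bio$ is a behaviour. Indeed, by \eqref{inflate}, $E^\perp$ is closed under adding multiples of $\void$. So either it is empty or $E\bio$ is wager-free.

(b) Let $C$ be the conduct of a formula, and suppose it is a proper behaviour or is non-empty and erasable. If $f\plug c$ is wager-free for all $c\in C$, then so is $f$. Indeed, by \eqref{round}, $C$ contains all dilutions of some $c$ of non-zero mass. The wager of $f\plug\delta_tc$ is affine in $t$, with constant term $w_f\mass c$.

Now argue by induction. A project of infinite wager is orthogonal to nothing. So $\otimes$, $\oplus$ and $\exists$ give an empty or full conduct when a component is full. Likewise $\otimes$ and $\multimap$ do so when a component is empty or full. We set these cases aside.

Behaviours are closed under negation. For neutral $\oplus$ and $\exists$, the generators are wager-free and closed under adding multiples of $\void$. If there is any generator, their orthogonal is wager-free by \eqref{inflate}, and (a) applies. For $B\otimes C$, the generators are wager-free, and a test maps $C$ into $B^\perp$. So tests are wager-free by (b), and (a) applies.

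For $\mathbf 1$, $\oc$ and negative $\otimes$, $\oplus$, $\exists$, the generators are wager-free of non-zero mass. A $\forall$ is an intersection. A project $p$ lies in $N\with N'$ exactly when its restrictions $p\plug\void$ to the two supports lie in $N$ and $N'$, and restriction preserves wager and mass. Finally, an element of $N\multimap N'$ is wager-free by (b), and its mass is non-zero because masses multiply.
\end{proof}

\section{Limits of the Quantitative Model}\label{limits}

We show that neither \eqref{H} nor the proviso of Theorem~\ref{main}(2) can simply be removed. Write $u_\omega$ for the balanced project with one edge of weight $\omega$, defined everywhere and realised by the identity. On a support of measure $\mu$ we have $\sca{u_\omega,u_{\omega'}}=\mu\,m(\omega\omega')$, as Equation~(1) of \cite{goif} also prescribes.

\begin{proposition}
If $0<m(\omega)<\infty$ for some $\omega$ and dilations are allowed, then $f\plug a\perp b$ does not imply $a\perp f\plug b$. In particular the trefoil property fails.
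\end{proposition}

\begin{proof}
Let $f$ join $[0,1)\times I^{\mathbb N}$ to $[2,4)\times I^{\mathbb N}$ by $x\mapsto2x+2$ and its inverse. Let $a=u_\omega$ on the first set. On the second, let $b$ be $u_1$ with its wager changed to $-m(\omega)$. Then $\sca{f\plug a,b}=2m(\omega)-m(\omega)\ne0$, whereas $\sca{a,f\plug b}=m(\omega)-m(\omega)=0$.
\end{proof}

The second failure cannot be repaired by choosing other projects for the proofs.

\begin{proposition}
Let $\Omega=(\mathbb R,+)$ and let $m$ be the indicator function of $\{0\}$. For the plain exponential, no winning project belongs to $\oc A\otimes\oc(A\multimap B)\multimap\oc B$ for all one-cell behaviours $A,B$.
\end{proposition}

\begin{proof}
Suppose that $f$ does, and let $K$ be the countable group generated by its weights.

First take $A$ and $B$ full, so that $A\multimap B$ is full too. On both inputs, give $f$ the graphing with an identity edge of each weight in $K$; it is its own perennisation. An arrow of $f$ between two input points, its reverse, and two suitable loops form a closed path of weight $0$. Since $\oc B$ is wager-free, $f$ has almost no arrows between input points.

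Now choose $\beta$ with no non-zero integer multiple in $K$. Take the behaviours
\[
A=\{u_0+\lambda\void:\lambda\in\mathbb R\}\bio,\qquad B=\{u_{-2\beta}+\lambda\void:\lambda\in\mathbb R\}^\perp .
\]
Let $g$ join their two cells by a translation and its inverse, both of weight $\beta$. Then $g\in A\multimap B$. By Lemma~\ref{commute}, $u_{-2\beta}\in(\oc B)^\perp$.

By the first step, $f\plug(\oc u_0\otimes\oc g)$ is wager-free, and almost all its arrows use at most one arrow of the inputs. Their weights thus lie in $K$ or $\beta+K$. Almost every cycle with $u_{-2\beta}$ then has weight in $-n\beta+K$ for some $n\ge1$, which is not $0$. So the measurement vanishes, and $f\plug(\oc u_0\otimes\oc g)\notin\oc B$.
\end{proof}

\section{Conclusion}

Soundness for continuous dialects comes down to one count of cycles, one commutation of $\oc$ with execution, and one use of the intermediate value theorem. All supports have finite measure, and proofs are interpreted by measure-preserving maps.

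The obstacle in the original statement is that a cycle closed inside a box is counted even when the box is thrown away. Guards exclude such cycles, and polarities are then unnecessary. We have not examined how closely execution follows cut-elimination in the guarded model, where the multiplexer introduces dilutions that any such result would have to account for.

\begin{thebibliography}{99}
\bibitem{ll} J.-Y. Girard. Linear logic. \emph{Theoret. Comput. Sci.} 50 (1987), 1--102.
\bibitem{goi1} J.-Y. Girard. Geometry of interaction I: interpretation of system F. In \emph{Logic Colloquium '88}, North-Holland, 1989.
\bibitem{goi5} J.-Y. Girard. Geometry of interaction V: logic in the hyperfinite factor. \emph{Theoret. Comput. Sci.} 412 (2011).
\bibitem{hs} M. Hyland and A. Schalk. Glueing and orthogonality for models of linear logic. \emph{Theoret. Comput. Sci.} 294 (2003).
\bibitem{lps} A. Lucquin, L. Pellissier and T. Seiller. Linear realisability and implicative algebras. arXiv:2602.06576, 2026.
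\bibitem{goiadd} T. Seiller. Interaction graphs: additives. \emph{Ann. Pure Appl. Logic} 167 (2016). arXiv:1205.6557.
\bibitem{goif} T. Seiller. Interaction graphs: full linear logic. In \emph{LICS 2016}, 427--436. arXiv:1504.04152.
\bibitem{goig} T. Seiller. Interaction graphs: graphings. \emph{Ann. Pure Appl. Logic} 168 (2017). arXiv:1405.6331.
\bibitem{goinda} T. Seiller. Interaction graphs: nondeterministic automata. \emph{ACM Trans. Comput. Log.} 19 (2018). arXiv:1609.07895.
\bibitem{goie} T. Seiller. Interaction graphs: exponentials. \emph{Log. Methods Comput. Sci.} 15(3) (2019). arXiv:1312.1094.
\bibitem{markov} T. Seiller. Zeta functions and the (linear) logic of Markov processes. \emph{Log. Methods Comput. Sci.} 20(3) (2024). arXiv:2001.11906.
\end{thebibliography}

\end{document}
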